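\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,a4wide,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Rp}{\mathcal{R}^+}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Emb}{Emb}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{set}[lem]{Setting}

\begin{document}

\title{The space of scalar positive immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

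\begin{abstract}
Florit and Hanke proved that if a closed simply connected manifold of dimension $n\geq5$ has a metric of positive scalar curvature, then some such metric is induced by an immersion into a Euclidean space of dimension at most $2n+11$.

We determine the weak homotopy type of the space of all such immersions, and of all such embeddings, for every closed manifold of dimension at least two and in every codimension at least two. It is the product of the space of positive scalar curvature metrics with the space of immersions, respectively embeddings, equipped with a normal field. In particular every family of positive scalar curvature metrics is induced, up to homotopy, by immersions in the optimal dimension and, for orientable manifolds, by embeddings into $\R^{2n}$. The method is a corrugation process with a lower scalar curvature bound, and it also applies to complete non-compact manifolds.
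\end{abstract}

\maketitle

\section{Introduction}

By the work of Gromov--Lawson \cite{GL} and Stolz \cite{St}, a closed simply connected manifold of dimension $n\geq5$ carries a metric of positive scalar curvature precisely when it is not spin or its $\alpha$-invariant vanishes. Florit and Hanke \cite{FH} studied how small a Euclidean space can induce such a metric. Below, manifolds are smooth and have no boundary unless stated otherwise. For an immersion $f\colon M\to\R^N$ we write $g_f$ for the induced metric, $\alpha_f$ for the second fundamental form and $H_f=\tr\alpha_f$ for the mean curvature field.

\begin{dfn}[\cite{FH}]
The immersion $f$ is \emph{scalar positive} if $\scal_{g_f}>0$.
\end{dfn}

Let $\beta(n)$ be the sum of the binary digits of $n$. The main result of \cite{FH}, proved by extrinsic surgery, gives each of the above manifolds a scalar positive immersion into $\R^{2n-1+\delta(n)}$. Here $\delta(n)=\max\{0,13-\beta(n+6)\}$ in the spin case and $\delta(n)=\max\{0,9-\beta(n+4)\}$ otherwise. That paper also recalls an observation of Gromov: since $\scal_{g_f}=|H_f|^2-|\alpha_f|^2$, the field $H_f$ of a scalar positive immersion has no zeros.

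A scalar positive immersion therefore yields a positive scalar curvature metric and an immersion with a nowhere tangent field. We show that, up to homotopy, these data are independent of each other and determine the scalar positive immersion. For closed $M$ consider the following spaces, with their $C^\infty$-topologies:
\begin{itemize}
\item $\Rp(M)$, the metrics of positive scalar curvature;
\item $\Imm^+(M,\R^N)$, the scalar positive immersions;
\item $\Imm^\nu(M,\R^N)$, the pairs $(f,\xi)$ of an immersion $f$ and a map $\xi\colon M\to\R^N$ which is nowhere tangent to $f$.
\end{itemize}
The last space deformation retracts onto the space of immersions with a unit normal field. We write $\Emb^+$ and $\Emb^\nu$ for the subspaces on which $f$ is an embedding.

\begin{thm}\label{main}
Let $M$ be a closed manifold of dimension $n\geq2$ and let $N\geq n+2$. Then $f\mapsto(g_f,f,H_f)$ defines weak homotopy equivalences
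\begin{align*}
\Imm^+(M,\R^N)&\longrightarrow\Rp(M)\times\Imm^\nu(M,\R^N),\\
\Emb^+(M,\R^N)&\longrightarrow\Rp(M)\times\Emb^\nu(M,\R^N).
\end{align*}
\end{thm}

There is no condition on the fundamental group, on orientability or on spin structures.

\begin{cor}\label{dims}
Let $M$ be closed and of dimension $n\geq2$. Every map from a CW complex to $\Rp(M)$ is homotopic to the family of metrics induced by a continuous family of scalar positive
\begin{enumerate}[(i)]
\item immersions (embeddings) into $\R^{N+1}$, whenever $M$ immerses (embeds) into $\R^N$;
\item immersions into $\R^{2n-\beta(n)+1}$;
\item embeddings into $\R^{2n+1}$, and into $\R^{2n}$ if $M$ is orientable.
\end{enumerate}
\end{cor}

For a one-point family, (i) answers \cite[Question 1.4]{FH} affirmatively. The dimension in (ii) is smaller than $2n-1+\delta(n)$ by at least six for every $n$. By (iii), all manifolds in the main theorem of \cite{FH} have scalar positive \emph{embeddings} into $\R^{2n}$.

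\begin{exa}
The bound in (ii) is optimal for each $n\geq2$. Let $M$ be the product of the spaces $\R P^{2^i}$, where $2^i$ runs through the binary expansion of $n$. It has positive scalar curvature, and its normal Stiefel--Whitney class of degree $n-\beta(n)$ is non-zero. A normal bundle with a nowhere vanishing section thus has rank at least $n-\beta(n)+1$.

If $n\geq4$ is a power of two, then $\C P^{n/2}$ has no scalar positive immersion into $\R^{2n-1}$; see \cite[Example 1.3]{FH}. In these dimensions (ii) and the orientable case of (iii) are optimal even among simply connected manifolds. We make no such claim for other $n$.
\end{exa}

\begin{exa}
For $k\geq2$ the space $\Rp(S^{4k-1})$ has infinitely many path components \cite{Ca}. Hence every isotopy class of embeddings $S^{4k-1}\to\R^{4k+1}$, including the standard one, contains infinitely many scalar positive embeddings no two of which can be joined through scalar positive immersions.
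\end{exa}

\begin{rem}
Theorem \ref{main} is false for $N=n+1$. The exotic $8$-sphere is stably parallelizable but bounds no parallelizable manifold \cite{KM}. It immerses into $\R^9$ with trivial normal bundle \cite{Hi59}, and it has positive scalar curvature \cite{St}. On a scalar positive hypersurface, suitably cooriented, any $n-1$ principal curvatures have positive sum, because $|\alpha_f|<|H_f|$. By a theorem of You and Zhang \cite{YZ}, a closed immersed hypersurface with this property bounds a compact $(n+1)$-manifold immersed in $\R^{n+1}$. Such a manifold is parallelizable, so the exotic $8$-sphere has no scalar positive immersion into $\R^9$.
\end{rem}

Theorem \ref{main} rests on a parametric and relative form of the following approximation theorem, which needs no compactness.

\begin{thm}\label{approx}
Let $(M,g)$ be a Riemannian manifold of dimension $n\geq2$, and let $\sigma\geq0$ and $\eps>0$ be continuous functions on $M$ with $\scal_g>\sigma$. Let $f\colon M\to\R^N$, $N\geq n+2$, be an immersion with $g_f<g$ which admits a nowhere vanishing normal field. Then $f$ is regularly homotopic to an immersion $F$ with
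\[
|F-f|<\eps,\qquad |g_F-g|_g<\eps,\qquad \scal_{g_F}>\sigma .
\]
If $f$ is a proper embedding, so is $F$. In particular, if $(M,g)$ is complete and connected, there is a proper embedding $F\colon M\to\R^{2n+1}$ satisfying the last two inequalities.
\end{thm}

For open manifolds, scalar positive immersions without control of the metric, and so without completeness, were obtained in \cite[Proposition 3.5]{FH}. In dimension two much more is known about existence: every closed Riemannian surface has a smooth isometric immersion into $\R^4$ \cite{OAI}. We do not use this result.

Our proof follows the scheme of Nash \cite{Na} and Kuiper \cite{Ku}, which removes the defect $g-g_f$ one rank one summand at a time. We take Kuiper's corrugation in the form given in \cite{CDS} and place it orthogonally to the mean curvature of the level sets of its phase. Compare Gromov's treatment of surfaces in \cite[3.2.4]{Gr}. Aliouane, Rifford and Theilli\`ere \cite{ART} combined a first order oscillation with a second order corrector in order to lower the scalar curvature of abstract metrics, and we use an ansatz of the same shape.

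For us this loss of scalar curvature is the main difficulty, since it persists at arbitrarily high frequency. We make it small by first concentrating the curvature of the level sets in thin layers, in the spirit of Alberti's Lusin theorem \cite{Al}. Two observations make this preparation possible. Where the defect is non-zero, it can absorb any oscillation of the scalar curvature with mean zero. Where it is zero, the Gauss equation supplies the non-degeneracy that the corrugation needs.

Section \ref{defects} introduces the objects to be deformed. The preparation is carried out in Section \ref{flatten} and the corrugation in Section \ref{corrugate}. Section \ref{global} assembles these local deformations and proves the results stated above.

\section{Short immersions and their defects}\label{defects}

This section fixes the framework and collects two elementary lemmas.

Let $M$ be a manifold of dimension $n=m+1\geq2$ and let $N\geq n+2$. Let $Z$ be a manifold of parameters, put $P=Z\times M$, and fix a continuous function $\sigma\colon P\to[0,\infty)$. Maps and tensors on $M$ depend smoothly on $z\in Z$, while jets and curvatures are taken along $M$ only. Thus $f\colon P\to\R^N$ is called an immersion if each $f(z,\cdot)$ is one. It is called a proper embedding if, in addition, $(z,x)\mapsto(z,f(z,x))$ is injective and proper. We write $\T^k=\R^k/\mathbb Z^k$ and $\T=\T^1$, and $\av$ denotes the average over a torus variable.

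\begin{dfn}
A \emph{triple} $(f,b,\xi)$ consists of an immersion $f\colon P\to\R^N$, a positive semidefinite symmetric $2$-tensor $b$, called the \emph{defect}, and a field $\xi\colon P\to\R^N$ nowhere tangent to $f$, such that the \emph{total metric} $g=g_f+b$ satisfies $\scal_g>\sigma$.

The triple is \emph{adapted} if at every zero of $b$ the $2$-jet of $b$ vanishes and $\langle\xi,H_f\rangle>0$.

A \emph{deformation supported in} an open set $O$ is a path of triples, continuous in the $C^\infty$-topology, which is constant outside a compact subset of $O$. If it starts with a proper embedding, we require it to consist of proper embeddings.
\end{dfn}

Our goal is to deform adapted triples into adapted triples with $b=0$. A single step takes place in the following situation, where $c_0>0$ is the absolute constant fixed after Lemma \ref{kuiper}.

\begin{set}\label{setting}
Let $O\subset P$ be the product of an open coordinate ball in $Z$ and an open coordinate ball in $M$. Denote the coordinates on the latter by $x^0$ and $y=(x^1,\dots,x^m)$. Let $a$ be a smooth function with compact support $S\subset O$, and let $(f,b,\xi)$ be an adapted triple with
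\[
b=a^2(dx^0)^2+b' .
\]
We assume:
\begin{enumerate}[(a)]
\item $b'\geq0$, and the $2$-jet of $b'$ vanishes at every zero of $b'$;
\item $b(\partial_0,\partial_0)>0$ on the open set $\Omega:=O\cap\{b\neq0\}$;
\item $|a\,dx^0|_{g_f}<c_0$.
\end{enumerate}
\end{set}

The level sets of $(z,x^0)$ in $O$ are called \emph{leaves}, and $g^L$ is the restriction of $g$ to them. Using $g^L$ for traces and norms, we define on $O$
\[
B:=(\partial_i\partial_jf)_{1\leq i,j\leq m},\qquad \cH:=\tr B .
\]
So $B$ is a symmetric $\R^N$-valued form on the leaves. For any such form $B'$ put
\[
D(B'):=\min\big\{|B'-\ell^2\otimes K|^2 : \ell\text{ a unit covector of the leaf},\ K\in\R^N\big\}.
\]
Being the distance from a closed cone, $\sqrt D$ is homogeneous and $1$-Lipschitz. It also depends continuously on $g^L$. The continuous function
\begin{equation}\label{cost}
E:=2n\,|a\,dx^0|_g^2\,D(B)
\end{equation}
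will bound the scalar curvature lost in the corrugation.

\begin{lem}\label{algebra}
\begin{enumerate}[(i)]
\item If $v\in\R^N$ is orthogonal to $\cH$, then $|\langle B,v\rangle|^2\leq2nD(B)|v|^2$.
\item For any triple, $\langle\cH,H_f\rangle>0$ at all points of $O$ where the $2$-jet of the defect vanishes.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $B=\ell^2\otimes K+B''$ with $|\ell|=1$ and $|B''|^2=D(B)$. Taking traces gives $\langle K,v\rangle=-\langle\tr B'',v\rangle$. Hence $|\langle B,v\rangle|\leq(1+\sqrt m)|B''||v|$, and $(1+\sqrt m)^2\leq2n$.

(ii) At such a point $g=g_f$ and $|H_f|^2-|\alpha_f|^2=\scal_g>0$. The normal component of $\cH$ is $H_f-\alpha_f(e,e)$, where $e$ is a unit normal of the leaf in $M$. So $\langle\cH,H_f\rangle\geq|H_f|(|H_f|-|\alpha_f|)>0$.
\end{proof}

\begin{lem}\label{embedded}
Let $f$ be a proper embedding and $S'\subset P$ compact. There is $\eps>0$ such that $F$ is a proper embedding whenever $F=f$ outside $S'$, $|F-f|<\eps$, and $|dF(v)-df(v)|\leq\frac12|df(v)|$ for all $v$ tangent to $M$.
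\end{lem}

\begin{proof}
Only injectivity is in question. If the claim fails, there are such maps $F_j\to f$ and points $(z_j,x_j)\in S'$ and $x_j'\neq x_j$ with $F_j(z_j,x_j)=F_j(z_j,x_j')$. Since $f$ is a proper embedding, along a subsequence $(z_j,x_j)$ and $(z_j,x_j')$ converge to the same point $p$. Put $v_j=x_j'-x_j$ in a chart at $p$. Integration along the segment yields
\[
0=|F_j(z_j,x_j')-F_j(z_j,x_j)|\geq\big(\tfrac12-o(1)\big)|d_pf(v_j)|,
\]
which is absurd.
\end{proof}

\section{Local deformation I: Flattening the leaves}\label{flatten}

Throughout this section we work in Setting \ref{setting}. We shall arrange that $\scal_g-E>\sigma$ and that $\xi=\cH$ near $S$; see Proposition \ref{prepare}. Both properties are obtained from oscillations along the leaves, whose effect on the scalar curvature is compensated by rescaling the defect.

For a smooth map $U(p,\eta)$ from $O\times\T^m$ to $\R^N$ let $\nabla^2U=(\partial_{\eta^i}\partial_{\eta^j}U)$, regarded as a form on the leaves, and put
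\[
E_U:=2n\,|a\,dx^0|_g^2\,D(B+\nabla^2U).
\]
We say that a function on $O\times\T^m$ is \emph{supported in} $\Omega$ if it vanishes for $p$ outside a compact subset of $\Omega$.

\begin{lem}[Compensation]\label{compensate}
Let $U$ be supported in $\Omega$ and suppose that $\scal_g-\av E_U>\sigma$ on $O$. Then there is a smooth function $w$ on $O\times\T^m$, supported in $\Omega$, such that for all large $\mu$ the following holds. Put
\[
f_\mu:=f+\mu^{-2}U(p,\mu y),\qquad \psi_\mu:=1+\mu^{-2}w(p,\mu y).
\]
Then $(f_\mu,\psi_\mu b,\xi)$ arises from $(f,b,\xi)$ by a deformation supported in $\Omega$. It is as in Setting \ref{setting}, with $\psi_\mu^{1/2}a$ and $\psi_\mu b'$ in place of $a$ and $b'$. Its associated quantities $g_\mu$, $E_\mu$ and $\cH_\mu$ satisfy, on $O$,
\[
\scal_{g_\mu}-E_\mu>\sigma,\qquad \cH_\mu=\cH+\tr\nabla^2U(p,\mu y)+O(\mu^{-1}).
\]
\end{lem}

\begin{proof}
In this proof indices run from $0$ to $m$, derivatives with respect to $\eta^0$ are zero, and $\partial_{ij}=\partial_i\partial_j$. Insert $g=g_f+b$ into the coordinate formula for the curvature tensor. The third derivatives of $f$ cancel, as in the Gauss equation. The Christoffel symbols of the first kind are $\langle\partial_{ij}f,\partial_kf\rangle$ plus first derivatives of $b$. Therefore
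\begin{equation}\label{coordinate}
\scal_g=g^{ik}g^{jl}\big(Q(\partial_{ik}f,\partial_{jl}f)-Q(\partial_{il}f,\partial_{jk}f)+\partial_{il}b_{jk}-\partial_{ik}b_{jl}\big)+\mathcal L .
\end{equation}
Here $Q(v,v')=\langle v,v'\rangle-g^{ij}\langle v,\partial_if\rangle\langle v',\partial_jf\rangle$, and $\mathcal L$ is an affine function of the second derivatives of $f$ whose coefficients depend smoothly on the $1$-jets of $f$ and $b$.

Let $w$ be arbitrary for the moment. Passing to $f_\mu$ and $\psi_\mu b$ changes the $1$-jets by $O(\mu^{-1})$. Up to errors of the same order, it adds $\nabla^2U$ and $\nabla^2w\otimes b$ to the second derivatives. By \eqref{coordinate},
\begin{equation}\label{oscillation}
\scal_{g_\mu}=\scal_g+(q_U-\mathcal Aw)(p,\mu y)+O(\mu^{-1}),\qquad
\mathcal A:=\big((\tr_gb)\,g^{ij}-b^{ij}\big)\partial_{\eta^i}\partial_{\eta^j}.
\end{equation}
The function $q_U$ consists of terms linear in $\nabla^2U$ and of the term
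\[
g^{ik}g^{jl}\big(Q(U_{\eta^i\eta^k},U_{\eta^j\eta^l})-Q(U_{\eta^i\eta^l},U_{\eta^j\eta^k})\big),
\]
all coefficients being independent of $\eta$. Integration by parts on $\T^m$ shows that $\av q_U=0$.

For a covector $\ell\neq0$ with $\ell_0=0$ we have
\[
\big((\tr_gb)g^{ij}-b^{ij}\big)\ell_i\ell_j=|\ell|_g^2\,\tr_g(b|_{\ker\ell}).
\]
This is positive on $\Omega$ by (b), since $\partial_0\in\ker\ell$. So for $p\in\Omega$ the operator $\mathcal A$ is elliptic with constant coefficients on $\T^m$. It is invertible on functions of average zero, and its inverse depends smoothly on $p$.

The function $E_U-\av E_U$ is continuous, supported in $\Omega$ and of average zero. Approximate it uniformly by a smooth function $q$ with the last two properties, so closely that
\[
\scal_g+q-E_U>\sigma .
\]
For $s\in[0,1]$ let $w_s$ be the solution of $\mathcal Aw_s=q_{sU}-sq$ with average zero, extended by zero outside $\Omega$. Then $w_0=0$, and we put $w:=w_1$. By \eqref{oscillation} the total metric defined by $sU$ and $w_s$ has scalar curvature
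\[
\scal_g+s\,q(p,\mu y)+O(\mu^{-1}),
\]
uniformly in $s$. Both $\scal_g$ and $\scal_g+q$ exceed $\sigma$, and nothing changes outside a fixed compact set. So this expression exceeds $\sigma$ for large $\mu$.

The changes of $f$ and $b$ are $C^1$-small. Hence, using Lemma \ref{embedded}, we obtain a deformation, and Setting \ref{setting} is preserved. Finally, the form $B$ of $f_\mu$ is $B+\nabla^2U(p,\mu y)+O(\mu^{-1})$. This gives the formula for $\cH_\mu$, as well as $E_\mu=E_U(p,\mu y)+o(1)$ and hence the asserted inequality.
\end{proof}

The next two lemmas provide the profiles $U$ to which this will be applied.

\begin{lem}[Thin layers]\label{layers}
There is a constant $C$ such that for each $\delta\in(0,1)$ some smooth map $U_\delta\colon O\times\T^m\to\R^N$ satisfies $\av D(B+\nabla^2U_\delta)\leq C\delta$ on $S$.
\end{lem}

\begin{proof}
Let $\ell_1,\dots,\ell_J$ be the integral covectors $dx^i$ and $dx^i+dx^j$ with $1\leq i\leq m$ and $i<j\leq m$. Their squares form a basis of the symmetric forms on the leaves. So $B=\sum_k\ell_k^2\otimes B_k$ with smooth maps $B_k\colon O\to\R^N$.

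Choose smooth functions $\rho_k$ on $\T$ with $\av\rho_k=1$ and $0\leq\rho_k\leq2\delta^{-k}$, each supported in an interval of length $\delta^k$. Solve $\varphi_k''=\rho_k-1$ on $\T$ and put $U_\delta:=\sum_k\varphi_k(\ell_k(\eta))B_k$. Then
\[
B+\nabla^2U_\delta=\sum_k\rho_k(\ell_k(\eta))\,\ell_k^2\otimes B_k .
\]
To estimate $D$ at a given $\eta$, we may omit the summand with the largest index $l$ for which $\rho_l(\ell_l(\eta))\neq0$. Consequently, with $C'$ independent of $\delta$, we have on $S$
\[
D(B+\nabla^2U_\delta)\leq C'\sum_{k<l}\rho_k(\ell_k(\eta))^2\,\mathbf 1_{\supp\rho_l}(\ell_l(\eta)).
\]
For $k<l$ the homomorphism $(\ell_k,\ell_l)\colon\T^m\to\T^2$ is surjective, so it preserves Haar measure. The corresponding summand thus has average at most $\av(\rho_k^2)\,\delta^l\leq2\delta^{l-k}\leq2\delta$.
\end{proof}

The following is a variant of the basic loop lemma of convex integration \cite[2.4]{Gr}.

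\begin{lem}[Loops avoiding zero]\label{loops}
For $R,\eps>0$ there is a smooth function $\Lambda\colon\{\zeta\in\C:|\zeta|<R\}\times\T\to\C$ with
\[
\av e^{\Lambda(\zeta,\cdot)}=\zeta,\qquad \av|e^{\Lambda(\zeta,\cdot)}-\zeta|^2\leq\eps,
\]
and such that $\Lambda(\zeta,t)=\log\zeta\in\R$ for real $\zeta\geq1/R$.
\end{lem}

\begin{proof}
Fix $0<\tau<\min\{1/R,\sqrt\eps\}$. Let $\Lambda_1$ be the principal logarithm on $V_1=\C\setminus(-\infty,0]$ and $\Lambda_2$ a logarithm on $V_2=\C\setminus[0,\infty)$. Let $\Lambda_3$ and $\Lambda_4$ be logarithms of $\zeta+\tau$ and $\zeta-\tau$ on $V_3=V_4=\{|\zeta|<\tau\}$. Choose a partition of unity $(\pi_j)$ subordinate to $(V_j)$ with $\pi_3=\pi_4$.

Cut $[0,1)$ into consecutive intervals of lengths $\pi_1(\zeta),\dots,\pi_4(\zeta)$, and let $\Lambda^0(\zeta,\cdot)$ equal $\Lambda_j(\zeta)$ on the $j$-th of them. Then $\av e^{\Lambda^0}=\zeta$ and $|e^{\Lambda^0}-\zeta|\leq\tau$.

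Let $\Lambda^\delta$ be the convolution of $\Lambda^0$ on $\T$ with a mollifier of width $\delta$. It is smooth in $(\zeta,t)$, because the end points of the intervals are smooth in $\zeta$. For $|\zeta|\leq R$ it is bounded independently of $\delta$, and it differs from $\Lambda^0$ only on a set of $t$ of measure $O(\delta)$. Hence $d:=\av e^{\Lambda^\delta}-\zeta$ is $O(\delta)$. For small $\delta$ the function
\[
\Lambda:=\Lambda^\delta+\log\big(1-d\,e^{-\Lambda^\delta}\big)
\]
is defined. It satisfies $e^\Lambda=e^{\Lambda^\delta}-d$ and thus has the first two properties. For real $\zeta\geq\tau$ we have $\pi_1=1$, so that $\Lambda^\delta=\log\zeta$ and $d=0$.
\end{proof}

\begin{prop}[Prepared triples]\label{prepare}
There is a deformation supported in $O$ whose end is again as in Setting \ref{setting}, with $\psi^{1/2}a$ and $\psi b'$ in place of $a$ and $b'$ for some $\psi>0$, and satisfies
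\begin{equation}\label{prepared}
\scal_g-E>\sigma\ \text{ on }O,\qquad \xi=\cH\ \text{ near }S .
\end{equation}
The function $\psi-1$ and the changes of $f$ and of the total metric can be made uniformly as small as we wish.
\end{prop}

\begin{proof}
We apply Lemma \ref{compensate} twice. The last assertion then follows by taking the frequencies large.

For the first application let $a_0>0$, and choose $\chi\colon O\to[0,1]$ with compact support in $\{a\neq0\}\subset\Omega$ and with $\chi=1$ on $\{|a|\geq a_0\}$. For $U=\chi U_\delta$ we have $B+\nabla^2U=(1-\chi)B+\chi(B+\nabla^2U_\delta)$, and so
\[
D(B+\nabla^2U)\leq2(1-\chi)^2|B|^2+2D(B+\nabla^2U_\delta).
\]
By Lemma \ref{layers}, $\av E_U\leq C(a_0^2+\delta)$ on $S$, with $C$ independent of $a_0$ and $\delta$. Outside $S$ we have $E_U=0$. Thus Lemma \ref{compensate} applies when $a_0$ and $\delta$ are small. From now on we may assume that $\scal_g-E>\sigma$.

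For the second application choose a new function $\chi\colon O\to[0,1]$, with compact support and equal to $1$ near $S$. Put $S_0:=\supp\chi\cap\{b=0\}$, and let $\cH^\perp$ be the component of $\cH$ normal to $f$. By adaptedness and Lemma \ref{algebra}(ii), both $\xi$ and $\cH^\perp$ have positive inner product with $H_f$ near $S_0$. Linear homotopies, localized by cutoff functions, therefore make $\xi$ equal to $\cH^\perp/|\cH^\perp|$ near $S_0$ and a unit normal field near $\supp\chi$. They keep the triple adapted.

Since $O$ is contractible and $N\geq n+2$, there is a unit normal field $\nu$ on $O$ orthogonal to $\xi$. Near $\supp\chi$ identify the span of $\xi$ and $\nu$ with $\C$ by $\xi=1$ and $\nu=i$. Write $\cH^\perp=\zeta+\cH'$, where $\zeta\in\C$ and $\cH'$ is orthogonal to this plane. Near $S_0$ the function $\zeta$ is real and positive, and $\cH'=0$. Choose $R$ with $|\zeta|<R$ on $\supp\chi$ and $\zeta>1/R$ on $S_0$. With $\Lambda$ from Lemma \ref{loops} put
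\[
K(p,t):=\chi(p)\big(e^{\Lambda(\zeta(p),t)}-\zeta(p)\big).
\]
This has average zero and vanishes near $S_0$, so it is supported in $\Omega$. Let $U(p,\eta^1)$ be the solution with average zero of
\[
\partial_{\eta^1}^2U=|dx^1|_{g^L}^{-2}K(p,\eta^1).
\]
Then $\tr\nabla^2U=K$ and $|\nabla^2U|=|K|$. Hence $\av D(B+\nabla^2U)\leq(\sqrt{D(B)}+\sqrt\eps)^2$, and Lemma \ref{compensate} applies if $\eps$ is small. The resulting triple satisfies the first condition in \eqref{prepared}.

It remains to move $\xi$. Consider the fields
\[
\xi_s:=e^{s\chi\Lambda(\zeta,\mu x^1)}+s\chi\cH',\qquad s\in[0,1],
\]
extended by $\xi$ outside $\supp\chi$. On $\supp\chi$ they are normal to $f$, and their lengths lie between positive constants independent of $\mu$. So they are nowhere tangent to $f_\mu$ for large $\mu$. At the zeros of $b$ they are positive multiples of $\xi=\xi_0$.

On $\{\chi=1\}$ we have $\xi_1=\cH^\perp+K(p,\mu x^1)$, and thus
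\[
\cH_\mu=\xi_1+(\cH-\cH^\perp)+O(\mu^{-1}).
\]
The middle term is tangent to $f$ and independent of $\mu$. Therefore, for large $\mu$, the segment from $\xi_1$ to $\cH_\mu$ is nowhere tangent to $f_\mu$ on this set. Moving along it, with a cutoff function supported in $\{\chi=1\}$, we reach a field equal to $\cH_\mu$ near $S$. By Lemma \ref{algebra}(ii) the triple stays adapted.
\end{proof}

\section{Local deformation II: Corrugation profiles}\label{corrugate}

We now transfer the summand $a^2(dx^0)^2$ from the defect to the induced metric. The corrugation consists of two periodic terms, which come from the next two lemmas. The first is Kuiper's profile; see \cite{Ku,CDS}. A dot denotes the derivative with respect to $t\in\T$.

\begin{lem}\label{kuiper}
There are a smooth function $\Gamma\colon\R\times\T\to\C$ and a constant $C_0>0$ with
\[
\av\Gamma(s,\cdot)=0,\qquad|1+\Gamma(s,t)|^2=1+s^2,\qquad|\Gamma(s,t)|\leq C_0|s|.
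\]
\end{lem}

\begin{proof}
The Bessel function $J_0(\kappa)=\av e^{i\kappa\cos2\pi t}$ is even, with $J_0(0)=1$ and $J_0''(0)<0$. It has negative derivative between $0$ and its first positive zero $j_0$. Hence $\kappa\mapsto\operatorname{sgn}(\kappa)(J_0(\kappa)^{-2}-1)^{1/2}$ is a diffeomorphism $(-j_0,j_0)\to\R$. Let $\kappa(s)$ be its inverse and put
\[
\Gamma(s,t):=\sqrt{1+s^2}\,e^{i\kappa(s)\cos2\pi t}-1 .
\]
The two identities are immediate. Moreover $|\Gamma|\leq|s|+|\kappa(s)|$, and $\kappa$ is smooth, odd and bounded.
\end{proof}

The constant in Setting \ref{setting} is $c_0:=1/(4C_0)$.

\begin{lem}\label{corrector}
Let $W\colon\T\to V\setminus\{0\}$ be a smooth loop in a finite dimensional Euclidean space, and let $\varphi\colon\T\to\R$ be smooth with $\av\varphi=0$. Then there is a smooth loop $u\colon\T\to V$ with
\[
\partial_t\langle W,\dot u\rangle=\varphi .
\]
It can be chosen to depend smoothly on $(W,\varphi)$, linearly on $\varphi$, and equivariantly under isometries of $V$.
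\end{lem}

\begin{proof}
Let $\Pi_t$ be the orthogonal projection onto $W(t)^\perp$. Define a linear map $I\colon\R\oplus V\to V$ by
\[
I(c,e):=\av\big(c\,W/|W|^2+\Pi_te\big).
\]
Suppose that $e\neq0$ is orthogonal to the image of $I$. Then $\av|\Pi_te|^2=0$, so $W(t)$ is a non-zero multiple of $e$ for every $t$. Thus $\langle W,e\rangle$ has constant sign, which contradicts $\langle I(1,0),e\rangle=0$. So $I$ is surjective.

Let $\Phi$ be the primitive of $\varphi$ with average zero, and put $(c,e):=-I^*(II^*)^{-1}\av(\Phi W/|W|^2)$. The loop
\[
(\Phi+c)\,W/|W|^2+\Pi_te
\]
has average zero. Its primitive $u$ with average zero satisfies $\langle W,\dot u\rangle=\Phi+c$.
\end{proof}

Assume Setting \ref{setting} and \eqref{prepared}. We work on a neighborhood of $S$ on which $\xi=\cH$, and indices $i,j$ run from $1$ to $m$. The vectors $\partial_0f$, $\partial_if$ and $\cH$ are linearly independent. Let $rT$, with $r>0$ and $|T|=1$, be the component of $\partial_0f$ orthogonal to all $\partial_if$ and to $\cH$. As before there is a unit normal field $\nu$ of $f$ which is orthogonal to $\xi$.

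Identify the span of $T$ and $\nu$ with $\C$. For $s\in[0,1]$ define a loop $\gamma=\gamma_s(p,\cdot)$ in this plane by
\[
\dot\gamma=r\,\Gamma(sa/r,t),\qquad\av\gamma=0,
\]
and put $v:=\partial_0f+\dot\gamma$. Lemma \ref{kuiper} gives
\begin{equation}\label{profile}
\gamma,\dot\gamma\perp\partial_if,\ \cH,\qquad|v|^2=|\partial_0f|^2+s^2a^2,\qquad\av|\dot\gamma|^2=s^2a^2,\qquad|\dot\gamma|\leq C_0|a| .
\end{equation}
The component of $v$ orthogonal to all $\partial_if$ and to $\cH$ is $rT+\dot\gamma\neq0$. Hence
\begin{equation}\label{independent}
\partial_1f,\dots,\partial_mf,\ v,\ \cH\quad\text{are linearly independent.}
\end{equation}
Given a further smooth family of loops $u=u_s(p,\cdot)$ orthogonal to all $\partial_if$, we consider
\begin{equation}\label{ansatz}
\begin{aligned}
F_s&:=f+\lambda^{-1}\gamma(p,\lambda x^0)+\lambda^{-2}u(p,\lambda x^0),\\
b_s&:=b'+(1-s^2)a^2(dx^0)^2,\qquad G_s:=g_{F_s}+b_s .
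\end{aligned}
\end{equation}
Then $\partial_iF_s=\partial_if+O(\lambda^{-1})$ and $\partial_0F_s=v+O(\lambda^{-1})$. By \eqref{profile} it follows that $G_s=g+O(\lambda^{-1})$.

\begin{lem}\label{estimate}
One can choose $u$, vanishing for $p\notin S$ and for $s=0$, such that uniformly in $s$
\[
\scal_{G_s}\geq\scal_g-E-O(\lambda^{-1}).
\]
\end{lem}

\begin{proof}
Write
\[
g=\omega^2(dx^0)^2+g^L_{ij}(dx^i+X^idx^0)(dx^j+X^jdx^0),
\]
so that $\omega^{-1}=|dx^0|_g$. The leaves have unit normal $\mathbf n=\omega^{-1}(\partial_0-X)$. Their second fundamental form and mean curvature in $(M,g)$ are
\[
A=\frac1{2\omega}\big(\partial_0g^L-\mathcal L_Xg^L\big),\qquad
\theta=\frac1\omega\Big(\partial_0\log\sqrt{\det g^L}-\operatorname{div}_{g^L}X\Big).
\]
The Gauss equation and the variation formula for the mean curvature give
\begin{equation}\label{foliated}
\scal_g=\scal_{g^L}-2\omega^{-1}\Delta_{g^L}\omega-2\,\mathbf n(\theta)-\theta^2-|A|^2 .
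\end{equation}
The same formulas hold for $G=G_s$, whose quantities we mark by the letter $G$.

These quantities are functions of $(s,p,t,\lambda^{-1})$ evaluated at $t=\lambda x^0$. On such functions $\partial_0$ acts as $\partial_0+\lambda\partial_t$, while derivatives along the leaves produce no powers of $\lambda$. In the expansions below, $O(\lambda^{-k})$ is $\lambda^{-k}$ times a smooth function of these variables, and $\cdots$ stands for terms that do not involve $u$.

Since $\gamma$ and $u$ are orthogonal to $\partial_if$, we have $\langle\partial_if,\partial_j\gamma\rangle=-\langle B_{ij},\gamma\rangle$, and likewise for $u$. With $h:=-2\langle B,\gamma\rangle$ we get
\[
G^L=g^L+\lambda^{-1}h+\lambda^{-2}\big(-2\langle B,u\rangle+\cdots\big)+O(\lambda^{-3}).
\]
At order $\lambda^{-1}$ the loop $u$ does not enter $G_{0i}$, because $\dot u\perp\partial_if$. It enters $G_{00}$ through $2\langle v,\dot u\rangle$. Hence
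\[
X_G=X+\lambda^{-1}(\cdots)+O(\lambda^{-2}),\qquad
\omega_G=\omega+\lambda^{-1}\big(\omega^{-1}\langle v,\dot u\rangle+\cdots\big)+O(\lambda^{-2}).
\]
By \eqref{profile} we have $\tr h=-2\langle\cH,\gamma\rangle=0$. Therefore
\[
\log\sqrt{\det G^L}=\log\sqrt{\det g^L}+\lambda^{-2}\big(-\langle\cH,u\rangle+\cdots\big)+O(\lambda^{-3}).
\]
It follows that
\[
A_G=A+\frac{\dot h}{2\omega}+O(\lambda^{-1}),\qquad
\theta_G=\theta+\lambda^{-1}\big(\theta_1-\omega^{-1}\langle W,\dot u\rangle\big)+O(\lambda^{-2}).
\]
Here $\theta_1$ is periodic in $t$ and does not involve $u$, and $W$ is the component of $\cH+\theta\omega^{-1}v$ orthogonal to all $\partial_if$. By \eqref{independent}, $W$ has no zeros.

The first two terms of \eqref{foliated} involve only derivatives along the leaves, so they change by $O(\lambda^{-1})$. Inserting the expansions into the other three terms gives
\[
\scal_G=\scal_g+2\omega^{-2}\partial_t\langle W,\dot u\rangle+q+O(\lambda^{-1}),
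\]
where
\[
q:=-2\omega^{-1}\dot\theta_1-\omega^{-1}\langle A,\dot h\rangle-\tfrac14\omega^{-2}|\dot h|^2 .
\]
The first two summands of $q$ have average zero. By Lemma \ref{algebra}(i), \eqref{profile} and \eqref{cost},
\[
\av q=-\omega^{-2}\av|\langle B,\dot\gamma\rangle|^2\geq-2n\,\omega^{-2}s^2a^2D(B)\geq-E .
\]
Finally apply Lemma \ref{corrector} in the orthogonal complement of the $\partial_if$, with $\varphi=\frac12\omega^2(\av q-q)$. This gives $\scal_G=\scal_g+\av q+O(\lambda^{-1})$. For $p\notin S$, and for $s=0$, the loop $\gamma$ vanishes with all its derivatives along $M$. There $q=0$, and so $u=0$.
\end{proof}

\begin{prop}[Removal of one summand]\label{step}
In Setting \ref{setting} there is a deformation supported in $O$ from $(f,b,\xi)$ to an adapted triple $(F,\psi b',\xi')$, where $\psi>0$ equals $1$ outside a compact subset of $O$. The functions $\psi-1$ and $F-f$ and the change of the total metric can be made uniformly as small as we wish.
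\end{prop}

\begin{proof}
By Proposition \ref{prepare} we may assume \eqref{prepared}. Define $F_s$ and $b_s$ by \eqref{ansatz} and Lemma \ref{estimate}. They agree with $f$ and $b$ outside $S$ and for $s=0$. Let $\lambda$ be large.

By \eqref{profile} and (c), every $e$ tangent to $M$ satisfies
\[
|dF_s(e)-df(e)|\leq\big(\tfrac14+O(\lambda^{-1})\big)|df(e)| .
\]
So $F_s$ is an immersion, and by Lemma \ref{embedded} it is a proper embedding if $f$ is. By \eqref{independent} the field $\xi$ is nowhere tangent to $F_s$. By Lemma \ref{estimate} and \eqref{prepared} we have $\scal_{G_s}>\sigma$. Thus $(F_s,b_s,\xi)$ is a deformation. It ends at $F:=F_1$ with defect $b'$, and both $F-f$ and $G_1-g$ are $O(\lambda^{-1})$.

Let $\cH_F$ be the field $\cH$ of this last triple. It involves no derivatives with respect to $x^0$. Hence $\cH_F-\cH$ is $O(\lambda^{-1})$, and it vanishes outside $S$. Using \eqref{independent} once more, we deform $\xi$ linearly to $\xi':=\xi+\cH_F-\cH$. On $S$ we then have $\xi'=\cH_F$, so the triple is adapted there by (a) and Lemma \ref{algebra}(ii). Outside $S$ it has not been changed.
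\end{proof}

\section{Removing the defect}\label{global}

Iterating Proposition \ref{step} gives the parametric and relative statement from which our main results follow. We keep the notation of Section \ref{defects}.

\begin{prop}\label{ultimate}
Let $(f,b,\xi)$ be an adapted triple with total metric $g$. Suppose that $b=\rho^4b_0$, where $\rho$ is a smooth function on $P$ and $b_0$ is positive definite. Let $V$ be an open neighborhood of $\supp\rho$ and let $\eps\colon P\to(0,1)$ be continuous. Then there is a path of triples, continuous in the weak $C^\infty$-topology and constant outside $V$, from $(f,b,\xi)$ to an adapted triple $(F,0,\xi')$ with
\[
|F-f|<\eps,\qquad|g_F-g|_g<\eps .
\]
If $f$ is a proper embedding, the path can be taken to consist of proper embeddings.
\end{prop}

\begin{proof}
We use Nash's decomposition into rank one summands. At any given point there are coordinates in which $b_0$ is the sum of the forms $(dx^i)^2$, $0\leq i\leq m$, and $(dx^i+dx^j)^2$, $i<j$. These forms are a basis of the symmetric forms, so nearby $b_0$ is a combination of them with smooth positive coefficients.

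Hence $\supp\rho$ is covered by a countable family of products of coordinate balls $O_\iota\subset V$, locally finite in $P$, on each of which
\[
b_0=\sum_kc_{\iota k}^2\,d\phi_{\iota k}^2 .
\]
Here the sum is finite, $c_{\iota k}>0$, and the $\phi_{\iota k}$ are non-zero linear functions of the coordinates on $M$. Choose $\chi_\iota$ with compact support in $O_\iota$ and with $\sum\chi_\iota^4=1$ on $\supp\rho$. Then $b$ is the sum of the forms $((\rho\chi_\iota)^2c_{\iota k})^2d\phi_{\iota k}^2$. Split each of these into finitely many equal parts, and list all parts by increasing $\iota$. This gives a locally finite sum
\[
b=\sum_{j\geq1}a_j^2\,d\phi_j^2,\qquad|a_j\,d\phi_j|_{g_f}<c_0/2,
\]
in which $a_j$ is a positive smooth multiple of the corresponding $(\rho\chi_\iota)^2$.

Starting from $(f,b,\xi)$ and $\Psi_0=1$, we construct by successive deformations adapted triples $(f_j,b_j,\xi_j)$, with total metrics $g_j$, such that
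\[
b_j=\Psi_j\sum_{k>j}a_k^2\,d\phi_k^2,\quad0<\Psi_j<2,\quad g_{f_j}>\tfrac12g_f,\quad|f_j-f|<\eps,\quad|g_j-g|_g<\eps .
\]
Given the $j$-th triple, let $O=O_\iota$ be the set belonging to $a_{j+1}$. Complete $x^0=\phi_{j+1}$ to linear coordinates and put $a=\Psi_j^{1/2}a_{j+1}$. We check Setting \ref{setting}.

Condition (a) holds because each $a_k^2$ vanishes to fourth order at its zeros. For (b), note that $b_j(\partial_0,\partial_0)\geq a^2>0$ where $\rho\chi_\iota\neq0$. At the other points of $O$ we have $b_j=\Psi_j\sum_{\iota'>\iota}(\rho\chi_{\iota'})^4b_0$, which is zero or positive definite. Condition (c) follows from $|a\,dx^0|_{g_{f_j}}\leq2|a_{j+1}d\phi_{j+1}|_{g_f}$.

Proposition \ref{step} now yields the next triple. On a compact set it changes $f_j$, $g_j$ and $\Psi_j$ by arbitrarily small amounts, and it adds $a^2(dx^0)^2$ to $g_{f_j}$ up to an arbitrarily small error. Elsewhere it changes nothing. So the strict inequalities persist.

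Perform the $j$-th deformation during the time interval $[1-2^{1-j},1-2^{-j}]$. By local finiteness the resulting path is eventually constant near each point of $P$. It therefore extends to time $1$, where it is an adapted triple $(F,0,\xi')$ with the stated estimates. If $f$ is a proper embedding, then $F$ is injective because it agrees with some $f_j$ on any given pair of points, and it is proper because $|F-f|<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two cases are proved in the same way. Let $\mathcal X$ be the target of the map $f\mapsto(g_f,f,H_f)$ and $\mathcal Y\subset\mathcal X$ its image. The map is a homeomorphism onto $\mathcal Y$. It suffices to show that for each $k\geq0$ every map of pairs
\[
(D^k,\partial D^k)\to(\mathcal X,\mathcal Y),\qquad z\mapsto(g_z,f_z,\xi_z),
\]
is homotopic, as a map of pairs, to a map into $\mathcal Y$.

After a radial reparametrization the values lie in $\mathcal Y$ for $|z|\geq1/3$. Approximate the family by one that is smooth in $z$. Then reset its first and third components to $g_{f_z}$ and $H_{f_z}$ for $|z|\geq1/2$, interpolating with a cutoff function over $1/3\leq|z|\leq1/2$. Since $\mathcal X$ is open in a Fr\'echet space, a close enough approximation does not change the homotopy class. So we may assume that the family is smooth and lies in $\mathcal Y$ for $|z|\geq1/2$.

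Choose a constant $C>1$ such that $b_0:=Cg_z-g_{f_z}$ is positive definite for all $z$. Choose a smooth function $\rho(z)\in[0,1]$ which equals $1$ for $|z|\leq1/2$ and $0$ for $|z|\geq3/4$. Considering $|z|\leq1/2$ and $|z|\geq1/2$ separately, we find
\[
g_{f_z}+\rho(z)^4b_0=\big(1+(C-1)\rho(z)^4\big)\,g_z .
\]
For each $z$ this is a constant multiple of $g_z$. Thus these metrics are homotopic to the $g_z$ within $\Rp(M)$, relative to $\partial D^k$.

Let $Z$ be the interior of $D^k$ and $\sigma=0$. The triple $(f,\rho^4b_0,\xi)$ is adapted, since $\xi=H_f\neq0$ where $\rho=0$. Apply Proposition \ref{ultimate} with $V=\{|z|<7/8\}\times M$. The total metrics, immersions and fields along the resulting path form a homotopy in $\mathcal X$ relative to $\partial D^k$. It ends at a family $(g_F,F,\xi')$ with $\langle\xi',H_F\rangle>0$. The linear homotopy from $\xi'$ to $H_F$ is nowhere tangent to $F$ and is constant near $\partial D^k$. It brings the family into $\mathcal Y$.
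\end{proof}

\begin{proof}[Proof of Corollary \ref{dims}]
Maps from CW complexes lift up to homotopy along weak equivalences. By Theorem \ref{main} it is therefore enough to find, in each case, one immersion or embedding of codimension at least two with a nowhere vanishing normal field.

In (i) we have $N\geq n+1$ because $M$ is closed, and the last basis vector of $\R^{N+1}$ is a normal field. Part (ii) follows from (i) and Cohen's theorem \cite{Co} that every closed $n$-manifold, $n\geq2$, immerses into $\R^{2n-\beta(n)}$.

By Whitney \cite{Wh}, $M$ embeds into $\R^{2n}$, so (i) gives the first half of (iii). If $M$ is oriented, the normal bundle of this embedding has rank $n$ and vanishing Euler class \cite[\S11]{MS}. It therefore has a nowhere vanishing section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
We may assume that $\eps<1$. Apply Proposition \ref{ultimate} with $Z$ a point, $\rho=1$ and $b_0=g-g_f$. The initial triple is adapted because its defect has no zeros. This proves all but the last assertion.

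If $(M,g)$ is complete and connected, smoothing a multiple of a distance function gives a proper smooth function $\varphi$ with $|d\varphi|_g\leq1/2$. Embeddings are dense among proper maps $M\to\R^{2n+1}$ in the strong $C^1$-topology \cite[Chapter 2]{Hi76}. So $(\varphi,0,\dots,0)$ can be approximated by a proper embedding $f$ with $g_f<g$. Its normal bundle has rank $n+1>\dim M$ and hence a nowhere vanishing section, and the first part applies.
\end{proof}

\end{document}
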